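\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thA}{Theorem 1}
\newtheorem*{thB}{Theorem 2}
\newtheorem*{thC}{Theorem 3}
\newtheorem*{thD}{Theorem 4}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\Rh}{R^{\mathrm{h}}}
\newcommand{\bP}{\overline{P}}
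\newcommand{\bx}{\mathbf{x}}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Projective dimension of completions]
{The projective dimension of the completion\\ of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Completion, henselization, flat module, projective dimension,
power series, free set, Continuum Hypothesis}
\subjclass[2020]{13D05, 13B35, 13B40, 03E75}

\begin{abstract}
The completion $\hR$ of a noetherian local ring $R$ is a flat $R$-module.
We determine its projective dimension for the local rings of algebraic and
of complex analytic geometry. If such a ring has dimension $n\geq1$ and
cardinality $\aleph_m$, the value is $\min(n,m+1)$.

For the ring of algebraic power series the value is different, namely
$\min(n,\max(m,1))$. In particular, the Continuum Hypothesis holds if and
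only if $\CC[[x,y]]$ has projective dimension one over its subring of
algebraic series.

We also prove that if $R$ is the local ring at the origin of an affine
space of dimension at least two over a field $k$, then $\Ext^1_R(\hR,R)=0$
if and only if $k$ is uncountable. Hence the vanishing of this group does
not imply that $R$ is complete.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a noetherian local ring. Its completion $\hR$ is a flat
$R$-module, and it is projective only when $R=\hR$. The problem treated in
this paper is to find its projective dimension, $\pd_R\hR$.

For an infinite ring $R$, put $\nu(R)=m$ if $|R|=\aleph_m$ with $m$
finite, and $\nu(R)=\infty$ if $|R|\geq\aleph_\omega$. Every flat module
$F$ over an infinite commutative noetherian ring $R$ satisfies
\begin{equation}\tag{U}\label{Eq:U}
\pd_RF\leq\min\bigl(\dim R,\ \nu(R)+1\bigr).
\end{equation}
The first of these two bounds is in Raynaud and Gruson \cite{RG}, and the
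second in Gruson and Jensen \cite{GJ}. They settle the problem when $R$ is
countable or one-dimensional.

For the field of fractions, the corresponding problem was solved long ago.
Osofsky \cite{Osof} proved that $k(x_1,\dots,x_n)$ attains the bound
\eqref{Eq:U} over $k[x_1,\dots,x_n]$; see also Gruson \cite{Grus}. Her
argument uses the fact that a field of fractions is a directed union of
cyclic modules, which is false for completions. The groups
$\Ext^i_R(\hR,R)$ have been studied in \cite{FS,FSW}. Frankild and
Sather-Wagstaff \cite{FS} proved that
\begin{equation}\tag{E}\label{Eq:E}
R=\hR\quad\text{if and only if}\quad
\Ext^i_R(\hR,R)=0\text{ for all }i\geq1.
\end{equation}
This does not say in which degrees the non-zero groups lie. To the best of
our knowledge, the value of $\pd_R\hR$ has not been determined even for
$R=\CC[x,y]_{(x,y)}$.

Our first two results show that \eqref{Eq:U} is attained for all algebraic
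and all analytic local rings of positive dimension. We write $\Rh$ for the
henselization of $R$.

\begin{thA}
Let $R$ be a local ring of dimension $n\geq1$, essentially of finite type
over a field. Then
\[
\pd_R\hR=\pd_R\Rh=\min\bigl(n,\ \nu(R)+1\bigr).
\]
\end{thA}

\begin{thB}
Let $R$ be a quotient, of dimension $n\geq1$, of a ring of convergent
complex power series. Then
\[
\pd_R\hR=\min\bigl(n,\ \nu(\CC)+1\bigr).
\]
\end{thB}

The ring $k\langle x_1,\dots,x_n\rangle$ of algebraic power series is the
henselization of the local ring of $k[x_1,\dots,x_n]$ at the origin. For
$k=\CC$, it lies between a ring covered by Theorem~1 and a ring covered by
Theorem~2. Nevertheless it obeys another formula.

\begin{thC}
Let $k$ be a field, let $n\geq1$, and let
$A=k\langle x_1,\dots,x_n\rangle$. Then
\[
\pd_A\hA=\min\bigl(n,\ \max(\nu(A),1)\bigr).
\]
\end{thC}

Thus $\CC[[x,y]]$ has projective dimension two over $\CC[x,y]_{(x,y)}$ and
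over $\CC\{x,y\}$. Over $\CC\langle x,y\rangle$, it has projective
dimension one if the Continuum Hypothesis holds, and two otherwise.

The lower bounds are all proved in the same way. In
Section~\ref{S:Cubes}, we show that a short free resolution of $\hR/R$
forces a gluing property for cubes of subcomplexes. Kuratowski's free set
theorem \cite{Kura} provides cubes whose faces depend on independent
parameters. Explicit congruences between power series then contradict the
gluing property. The technique of combining free sets with an obstruction
carried by a cube occurs in Wehrung \cite{Wehr} and in T\r uma and Wehrung
\cite{TW}, for ordered groups and for congruence lattices.

The last result, proved in Section~\ref{S:Ext} without the use of cubes,
shows that \eqref{Eq:E} cannot be restricted to $i=1$.

\begin{thD}
Let $k$ be a field, let $n\geq2$, and let $R$ be the local ring of
$k[x_1,\dots,x_n]$ at the origin. Then $\Ext^1_R(\hR,R)=0$ if and only if
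$k$ is uncountable.
\end{thD}

We do not determine all the degrees in which $\Ext^i_R(\hR,R)$ vanishes
when $n\geq3$; see Problem~\ref{Pb:Ext}.

\section{Cubes of subcomplexes of a free resolution}\label{S:Cubes}

We put $[r]=\{1,\dots,r\}$. Throughout this section, $(R,\fm)$ is a
noetherian local ring, $e$ is a positive integer, and $F$ is a flat
$R$-module such that $\fm F=F$ and $\pd_RF\leq e$.

In the applications, $F=S/R$, where $S$ is $\hR$ or $\Rh$. This module is
flat because $S$ is faithfully flat over $R$, and $\fm F=F$ because
$S/\fm S=R/\fm$. Since $e\geq1$, the inequality $\pd_RS\leq e$ implies
$\pd_RF\leq e$.

Projective modules over a local ring are free \cite{Kapl}. So there is a
free resolution
\[
P\colon\quad 0\to P_e\xrightarrow{d}\cdots\xrightarrow{d}P_0\to0
\]
of $F$, with augmentation $\pi\colon P_0\to F$. Fix a basis $B_j$ of each
$P_j$, and let $B$ be the disjoint union of the $B_j$. For $a\subseteq B$,
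let $P(a)$ be the graded submodule spanned by~$a$. The \emph{support} of
an element of $P$ is the least set $a$ such that $P(a)$ contains it.

The assumptions on $F$ imply that $P/\fm P$ is an exact complex of vector
spaces. By lifting a contracting homotopy, we obtain a linear map
$\eta\colon P\to P$ of degree $1$ such that
\begin{equation}\label{Eq:eta}
d\eta+\eta d\equiv\mathrm{id}\pmod{\fm}.
\end{equation}
When an ideal $\fp$ of $R$ is given, a bar denotes reduction modulo $\fp$.
The ideal need not be prime. Observe that $\bP(a)$ is a submodule of $\bP$.

\begin{definition}
A subset $a$ of $B$ is \emph{stable} if $d$ and $\eta$ map $P(a)$ into
itself. It is \emph{acyclic} if it is stable and $H_j(\bP(a))=0$ for every
$j\geq1$ and every ideal $\fp$.
\end{definition}

Unions and intersections of stable sets are stable. Since $F$ is flat, $B$
is acyclic.

\begin{lemma}\label{L:Top}
If $a$ is stable, then $H_e(\bP/\bP(a))=0$ for every ideal $\fp$.
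\end{lemma}

\begin{proof}
The complex $Q=\bP/\bP(a)$ consists of free $R/\fp$-modules, and $\eta$
acts on it. Since $Q_{e+1}=0$, it follows from \eqref{Eq:eta} that
$\mathrm{id}-\eta d$ maps $Q_e$ into $\fm Q_e$. A cycle of degree $e$ is
fixed by this map. Hence it lies in $\bigcap_j\fm^jQ_e$, which is zero by
Krull's intersection theorem.
\end{proof}

\begin{lemma}\label{L:Close}
Every countable subset of $B$ is contained in a countable acyclic set.
\end{lemma}

\begin{proof}
Let $j\geq1$, and let $b$ be a finite subset of $B_j$. For $\beta\in b$,
write $d\beta=\sum_\gamma r_{\beta\gamma}\gamma$, where $\gamma$ ranges
over a finite subset of $B_{j-1}$. The module $F$ and its syzygies are
flat, so $dP_j$ is a pure submodule of $P_{j-1}$. Hence there are
$s_\gamma\in P_j$ such that
$d\beta=\sum_\gamma r_{\beta\gamma}\,ds_\gamma$ for all $\beta\in b$. By
exactness, there are $t_\beta\in P_{j+1}$ such that
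\begin{equation}\label{Eq:st}
\beta=dt_\beta+\sum_\gamma r_{\beta\gamma}s_\gamma
\qquad\text{for all }\beta\in b.
\end{equation}
Fix such elements for every $j$ and every $b$.

The given countable set is contained in a countable stable set $a$ which
contains, along with any such $b$, the supports of the corresponding
$s_\gamma$ and $t_\beta$. Let $z=\sum_{\beta\in b}c_\beta\beta$, with
$b\subseteq a\cap B_j$, be a cycle modulo $\fp$. Then
$\sum_\beta c_\beta r_{\beta\gamma}\in\fp$ for all $\gamma$. By
\eqref{Eq:st}, $z$ is congruent to $d(\sum_\beta c_\beta t_\beta)$ modulo
$\fp P(a)$. So $a$ is acyclic.
\end{proof}

\begin{definition}
An \emph{$r$-cube} is a family $(a_I\mid I\subseteq[r])$ of acyclic sets
such that $a_{[r]}=B$, and $a_I\subseteq a_J$ whenever $I\subseteq J$. Its
\emph{core} is the stable set
$a^*=\bigcap_{i\in[r]}a_{[r]\sm\{i\}}$.
\end{definition}

We can now state the gluing property.

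\begin{proposition}\label{P:Glue}
Let $\fp$ be an ideal of $R$, and let $(a_I)$ be an $r$-cube with core
$a^*$.
\begin{enumerate}
\item[(i)] Suppose that $r=e$. Let $z\in\bP_0(a_\es)$ be a boundary in
$\bP(a_{\{i\}})$ for each $i\in[r]$. Then $z$ is a boundary in $\bP(a^*)$.
\item[(ii)] Suppose that $r=e+1$. Let $z_i\in\bP_0(a_{\{i\}})$, for
$i\in[r]$, be such that $z_i-z_j$ is a boundary in $\bP(a_{\{i,j\}})$
whenever $i<j$. Then $z_1\in\bP_0(a^*)+d\bP_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b_I=\bigcap_{i\notin I}a_{[r]\sm\{i\}}$, with $b_{[r]}=B$. These sets
are stable, $a_I\subseteq b_I$, and $b_\es=a^*$. Let
$T=\bigoplus_{I\subseteq[r]}\bP(b_I)$, where $\bP_j(b_I)$ is given the
degree $j+r-|I|$. For $w=(w_I)\in T$, put
\[
(\delta w)_I=\sum_{i\in I}(-1)^{|I\cap[i-1]|}w_{I\sm\{i\}},
\qquad
(Dw)_I=(-1)^{|I|}dw_I+(\delta w)_I.
\]
Then $\delta^2=0$, and $(T,D)$ is the total complex of a bounded double
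complex.

We first show that $H_e(T)=0$. For $\beta\in B$, let $J(\beta)$ be the set
of all $i$ such that $\beta\notin a_{[r]\sm\{i\}}$. Then $\beta\in b_I$ if
and only if $J(\beta)\subseteq I$. So $(T,\delta)$ is a direct sum,
indexed by $\beta\in B$, of augmented cochain complexes of simplices with
vertex sets $[r]\sm J(\beta)$. Such a complex is exact if
$J(\beta)\neq[r]$, that is, if $\beta$ belongs to the stable set
$a=\bigcup_ia_{[r]\sm\{i\}}$. The summands with $\beta\in a$ therefore form
an exact subcomplex of $(T,D)$. The quotient is $\bP/\bP(a)$, up to the
sign of the differential. Hence $H_e(T)=0$ by Lemma~\ref{L:Top}.

Put $c=r-e$. We construct a cycle $(z_I)$ of degree $e$ in $T$, with
$z_I\in\bP_{|I|-c}(a_I)$. In case~(i), start with $z_\es=z$. In case~(ii),
start with $z_\es=0$ and $z_{\{i\}}=z_i$. In either case, the hypothesis
provides elements $z_I$, for $|I|=c+1$, such that
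\begin{equation}\label{Eq:cycle}
(-1)^{|I|}dz_I+(\delta z)_I=0.
\end{equation}
For $|I|\leq c$, this equation is trivial. Now let $|I|\geq c+2$, and
suppose that \eqref{Eq:cycle} holds for all smaller sets. Then
$d(\delta z)_I=\pm(\delta^2z)_I=0$. So $(\delta z)_I$ is a cycle of
positive degree in $\bP(a_I)$. Since $a_I$ is acyclic, we can solve
\eqref{Eq:cycle} for $z_I$.

As $H_e(T)=0$, there is $w\in T$ of degree $e+1$ such that $(z_I)=Dw$. In
case~(i), this gives $z=dw_\es$ with $w_\es\in\bP_1(a^*)$. In case~(ii),
it gives $z_1=w_\es-dw_{\{1\}}$ with $w_\es\in\bP_0(a^*)$.
\end{proof}

Our cubes will depend on parameters. Let $\Lambda_1,\dots,\Lambda_r$ be
sets. A \emph{partial tuple} is an element of $\prod_{i\in I}\Lambda_i$,
for some $I\subseteq[r]$. It is \emph{total} if $I=[r]$.

\begin{construction}\label{C:Cube}
Suppose that a countable set of elements of $P$ is \emph{attached} to each
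partial tuple; this set is empty unless stated otherwise. By
Lemma~\ref{L:Close} and induction on the size of the domain, choose for
each non-total partial tuple $\sigma$ a countable acyclic set $a(\sigma)$.
We require that it contain the supports of the elements attached to
$\sigma$, as well as $a(\tau)$ for every proper restriction $\tau$ of
$\sigma$. Put $a(\sigma)=B$ if $\sigma$ is total. Then every total tuple
$\gl$ defines an $r$-cube, by the rule $a_I=a(\gl|_I)$.
\end{construction}

We shall use Kuratowski's theorem \cite{Kura} in the following form.

\begin{lemma}\label{L:Free}
Suppose that $|\Lambda_i|\geq\aleph_r$ for all $i\in[r]$. For each $i$ and
each partial tuple $\sigma$ with domain $[r]\sm\{i\}$, let
$\Phi_i(\sigma)$ be a countable set. Then there is a total tuple $\gl$
such that $\gl_i\notin\Phi_i(\gl|_{[r]\sm\{i\}})$ for all $i$.
\end{lemma}

\begin{proof}
Shrink each $\Lambda_i$ to cardinality $\aleph_i$, and choose
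$\gl_r,\dots,\gl_1$ in this order. When $\gl_i$ is to be chosen, at most
$\aleph_{i-1}$ partial tuples $\sigma$ with domain $[r]\sm\{i\}$ extend
$(\gl_{i+1},\dots,\gl_r)$. Take $\gl_i$ outside all the corresponding sets
$\Phi_i(\sigma)$.
\end{proof}

\section{A criterion for large projective dimension}\label{S:Crit}

In this section, $R$ is a noetherian local domain of dimension $n$
containing a field $k$, and $K$ is its field of fractions. We fix a system
of parameters $x,y_1,\dots,y_{n-1}$ of $R$, an integer $e$ with
$1\leq e\leq n-1$, and units $v_1,\dots,v_e$ of $\hR$. We put
\[
\eps_i(\gl)=y_i-\gl v_ix,\qquad\text{for }i\in[e]\text{ and }\gl\in k.
\]

\begin{lemma}\label{L:Generic}
Let $g$ be a non-zero element of $R$. There are finite subsets
$E(g;\gl_1,\dots,\gl_{i-1})$ of $k$, for $i\in[e]$ and
$\gl_1,\dots,\gl_{i-1}\in k$, with the following property. If
$\gl_i\notin E(g;\gl_1,\dots,\gl_{i-1})$ for all $i\in[e]$, then
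\[
g\notin\bigl(\eps_1(\gl_1),\dots,\eps_e(\gl_e)\bigr)\hR.
\]
\end{lemma}

\begin{proof}
Let $J_i$ be the ideal of $\hR$ generated by
$gx,\eps_1(\gl_1),\dots,\eps_i(\gl_i)$. Define
$E(g;\gl_1,\dots,\gl_{i-1})$ as the set of all $\gl\in k$ such that
$\eps_i(\gl)$ lies in a minimal prime $\fq$ of $J_{i-1}$ with
$\dim\hR/\fq\geq n-i$. If such a prime contained $\eps_i(\gl)$ for two
values of $\gl$, then it would contain $x,y_1,\dots,y_i$, and so
$\dim\hR/\fq\leq n-i-1$. Hence the set is finite.

Since $R$ is a domain, $\dim\hR/J_0=n-1$. If the $\gl_i$ avoid the sets
just defined, then $\dim\hR/J_i\leq n-1-i$, by induction on $i$. So $J_e$
cannot be generated by $e$ elements, and the conclusion follows.
\end{proof}

\begin{proposition}\label{P:Crit}
Let $S$ be $\hR$ or $\Rh$. For $i\in[e]$, let $u_i\in S$, and let
$\Lambda_i$ be a subset of $k$ with at least $\aleph_e$ elements. Suppose
that the following conditions hold:
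\begin{enumerate}
\item[(a)] The products $u_I=\prod_{i\in I}u_i$, for $I\subseteq[e]$, are
linearly independent over~$R$.
\item[(b)] For all $i\in[e]$ and $\gl\in\Lambda_i$, there are
$q_{i,\gl},\rho_{i,\gl}\in R$ such that
\[
q_{i,\gl}\hR=\eps_i(\gl)\hR\qquad\text{and}\qquad
u_i-\rho_{i,\gl}\in q_{i,\gl}S.
\]
\end{enumerate}
Then $\pd_RS>e$.
\end{proposition}

\begin{proof}
Suppose that $\pd_RS\leq e$, and apply Section~\ref{S:Cubes} to $F=S/R$.
For each $f\in S$, choose $[f]\in P_0$ such that $\pi[f]=f+R$. Since
$u_\es=1$, condition~(a) yields an $R$-linear map $\psi\colon F\to K$ that
sends the class of $u_{[e]}$ to $1$ and the classes of the other $u_I$ to
$0$. For each $\beta\in B_0$, choose a non-zero $g_\beta\in R$ such that
$g_\beta\psi\pi(\beta)\in R$.

Write $u_i-\rho_{i,\gl}=q_{i,\gl}w_{i,\gl}$, with $w_{i,\gl}\in S$. For
$I\subseteq[e]\sm\{i\}$, choose $t_{i,\gl,I}\in P_1$ such that
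\begin{equation}\label{Eq:t}
dt_{i,\gl,I}=[u_{I\cup\{i\}}]-\rho_{i,\gl}[u_I]-q_{i,\gl}[w_{i,\gl}u_I].
\end{equation}
Attach all the $[u_I]$ to the empty tuple. To the tuple with domain
$\{i\}$ and value $\gl$, attach all the $t_{i,\gl,I}$ and
$[w_{i,\gl}u_I]$. Perform Construction~\ref{C:Cube} with $r=e$.

For $\sigma$ with domain $[e]\sm\{i\}$, let $\Phi_i(\sigma)$ be the union
of the sets $E(g;\sigma_1,\dots,\sigma_{i-1})$, where $g$ ranges over the
finite products of elements $g_\beta$ with $\beta\in a(\sigma)\cap B_0$.
This set is countable. Let $(\gl_1,\dots,\gl_e)$ be given by
Lemma~\ref{L:Free}, and let $(a_I)$ be its cube. Write $q_i$ and $\rho_i$
for $q_{i,\gl_i}$ and $\rho_{i,\gl_i}$. Put $\fp=(q_1,\dots,q_e)R$ and
\[
z=\sum_{I\subseteq[e]}\Bigl(\prod_{j\notin I}(-\rho_j)\Bigr)[u_I]
\ \in P_0(a_\es).
\]
Then $\psi\pi(z)=1$. For every $i\in[e]$, we can also write
\[
z=\sum_{I\subseteq[e]\sm\{i\}}
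\Bigl(\prod_{j\notin I\cup\{i\}}(-\rho_j)\Bigr)
\bigl([u_{I\cup\{i\}}]-\rho_i[u_I]\bigr).
\]
By \eqref{Eq:t}, the class of $z$ is a boundary in $\bP(a_{\{i\}})$.

Proposition~\ref{P:Glue}(i) now gives a finite set
$b\subseteq a^*\cap B_0$ and elements $p_\beta\in\fp$ such that
$z-\sum_{\beta\in b}p_\beta\beta\in dP_1$. Put
$g=\prod_{\beta\in b}g_\beta$. Applying $g\psi\pi$, we obtain
\[
g=\sum_{\beta\in b}p_\beta\cdot g\psi\pi(\beta)\in\fp.
\]
On the other hand, $b\subseteq a_{[e]\sm\{i\}}$ for each $i$, so
$\gl_i\notin E(g;\gl_1,\dots,\gl_{i-1})$. By (b) and
Lemma~\ref{L:Generic}, $g\notin\fp\hR$. This is a contradiction.
\end{proof}

Two simple observations will accompany the criterion. They hold for every
noetherian local ring $R$, with $S$ equal to $\hR$ or $\Rh$.

\begin{lemma}\label{L:Easy}\hfill
\begin{enumerate}
\item[(i)] If $S\neq R$, then $\pd_RS\geq1$.
\item[(ii)] For every prime $\fp$ of $R$, the ring $S/\fp S$ is the
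completion, respectively the henselization, of $R/\fp$, and
$\pd_{R/\fp}(S/\fp S)\leq\pd_RS$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is projective, then it is free. Since $S/\fm S=R/\fm$, it is then
free on the element $1$. This proves (i). The first part of (ii) is
standard. Since $S$ is flat, a free resolution of $S$ remains a resolution
modulo $\fp$, which proves the inequality.
\end{proof}

\section{Local rings essentially of finite type over a field}

Let $(R,\fm)$ be a local domain essentially of finite type over a field
$k$, with field of fractions $K$, and let $x$ be a non-zero element of
$\fm$. For each prime number $\ell$ different from the characteristic of
$k$, Hensel's lemma gives a unique $s_\ell\in\fm\Rh$ such that
\begin{equation}\label{Eq:root}
(1+s_\ell)^\ell=1+x.
\end{equation}
Choose a minimal prime $\fq$ of $\hR$, and put $\Omega=\Frac(\hR/\fq)$. By
flatness, $\fq\cap R=0$, so $K$ is a subfield of $\Omega$.

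\begin{lemma}\label{L:Roots}
No subfield of $\Omega$ that is finitely generated over $K$ contains the
images of all the $s_\ell$. In particular, $\Rh\neq R$.
\end{lemma}

\begin{proof}
The element $x$ is neither zero nor a unit, so it is transcendental over
$k$. By Eisenstein's criterion, the image of $s_\ell$ has degree $\ell$
over $k(x)$. However, the algebraic closure of $k(x)$ in a finitely
generated field extension of $k(x)$ has finite degree.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Let $k$ be the ground field, and let $S$ be $\hR$ or $\Rh$. Define $e$ by
$e+1=\min(n,\nu(R)+1)$. By \eqref{Eq:U}, it suffices to prove that
$\pd_RS>e$. Both $R$ and its quotients of dimension $n$ have cardinality
$\max(|k|,\aleph_0)$. So, by Lemma~\ref{L:Easy}(ii), we may assume that
$R$ is a domain. If $e=0$, we conclude by Lemmas \ref{L:Easy}(i)
and~\ref{L:Roots}.

Suppose that $e\geq1$. Then $|k|\geq\aleph_e$. Choose a system of
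parameters $x,y_1,\dots,y_{n-1}$. By Lemma~\ref{L:Roots}, we can choose
$u_i=s_{\ell_i}$, for $i=1,\dots,e$ in turn, so that the image of $u_i$ in
$\Omega$ is not in the field generated over $K$ by the images of
$u_1,\dots,u_{i-1}$. Condition~(a) of Proposition~\ref{P:Crit} follows by
induction.

By \eqref{Eq:root}, $u_i=v_ix$ for a unit $v_i$ of $\Rh$. Let
$\Lambda_i=k\sm\{0\}$, and put
\[
\rho_{i,\gl}=y_i/\gl,\qquad
q_{i,\gl}=(1+\rho_{i,\gl})^{\ell_i}-(1+x).
\]
By \eqref{Eq:root} again, $q_{i,\gl}$ is the product of
$\rho_{i,\gl}-u_i=\eps_i(\gl)/\gl$ and an element of $\Rh$ congruent to
$\ell_i$ modulo $\fm\Rh$. The latter is a unit, so condition~(b) holds.
Hence $\pd_RS>e$.
\end{proof}

\begin{corollary}
Let $k$ be a field, let $n\geq1$, and let $C=k[x_1,\dots,x_n]$. Then
$k[[x_1,\dots,x_n]]$ has projective dimension $\min(n,\nu(C)+1)$ over $C$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{Eq:U}. For the lower bound, localize at the
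origin and apply Theorem~1.
\end{proof}

\section{Analytic local rings}

An analytic local ring is henselian, so the elements $u_i$ must be found
elsewhere. We shall use divergent series that converge on many lines. The
existence of such series is classical, see Lelong \cite{Lelo}. We include
the construction, because we need to prescribe their growth.

\begin{lemma}\label{L:Lelong}
Let $(M_j)_{j\geq0}$ be positive real numbers. There are $f\in\CC[[x,y]]$
and a set $\Lambda\subseteq\CC$ of cardinality $2^{\aleph_0}$ such that
the coefficient of $y^{2^j}$ in $f$ is $M_j$ for all $j$, and $f(x,\gl x)$
converges for all $\gl\in\Lambda$.
\end{lemma}

\begin{proof}
We construct sets $\mathcal I_j$ of $2^j$ pairwise disjoint closed real
intervals of positive length, starting with $\mathcal I_0=\{[0,1]\}$.
Given $\mathcal I_j$, put $f_j=M_j\prod_c(y-cx)$, where $c$ ranges over
the midpoints of the members of $\mathcal I_j$. Each member contains two
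disjoint closed intervals of positive length on which
$|f_j(1,\gl)|\leq1$. These intervals form $\mathcal I_{j+1}$. Put
$f=\sum_jf_j$ and $\Lambda=\bigcap_j\bigcup\mathcal I_j$. For
$\gl\in\Lambda$, the series $f(x,\gl x)=\sum_jf_j(1,\gl)x^{2^j}$ has
bounded coefficients.
\end{proof}

Let $O=\CC\{x,y_1,\dots,y_{n-1}\}$. For $f\in\hO$, denote by $f_{(j)}$ the
homogeneous part of degree $j$, and by $\|f_{(j)}\|$ the largest modulus
of its coefficients.

\begin{lemma}\label{L:Growth}
Let $C$ be a finitely generated $O$-subalgebra of $\hO$. There are
positive real numbers $N_j$ such that every $f\in\hO\cap\Frac C$ satisfies
$\|f_{(j)}\|<N_j$ for all large~$j$.
\end{lemma}

\begin{proof}
Call $X\subseteq\hO$ \emph{bounded} if $\sup_{f\in X}\|f_{(j)}\|$ is
finite for each $j$. The ring $O$ is a countable union of bounded sets.
Sums and products of two bounded sets are bounded. So $C$ is the union of
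an increasing sequence of bounded sets $X_p$, for $p\geq1$.

Let $Y_{p,t}$ be the set of all $f\in\hO$ such that $gf\in X_p$ for some
$g\in X_p$ of order $t$ with $\|g_{(t)}\|\geq1/p$. For such $f$ and $g$,
\[
g_{(t)}f_{(j)}=(gf)_{(t+j)}-\sum_{i<j}g_{(t+j-i)}f_{(i)}.
\]
By compactness of unit spheres, there is a constant $c_{t,j}>0$ such that
$\|GH\|\geq c_{t,j}\|G\|\,\|H\|$ for all forms $G$ and $H$ of degrees $t$
and $j$. Induction on $j$ now shows that $Y_{p,t}$ is bounded. The
countably many sets $Y_{p,t}$ cover $\hO\cap\Frac C$. Take $N_j$ larger
than $\|f_{(j)}\|$ for all $f\in Y_{p,t}$ with $p,t\leq j$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
Define $e$ by $e+1=\min(n,\nu(\CC)+1)$. Since $|R|=|\CC|$, it suffices, by
\eqref{Eq:U}, to prove that $\pd_R\hR>e$. By Lemma~\ref{L:Easy}(ii), we
may assume that $R$ is a domain. By analytic Noether normalization, $R$ is
a finite extension of a ring $O$ as above. Then $x,y_1,\dots,y_{n-1}$ is a
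system of parameters of $R$, and $\hR=R\otimes_O\hO$. By passing to the
fields of fractions of $O$ and $R$, we see that elements of $\hO$ that are
linearly independent over $O$ remain so over $R$. In particular,
$\hR\neq R$, which settles the case $e=0$.

Suppose that $e\geq1$, and that $u_1,\dots,u_{i-1}\in\hO$ have been
chosen. Let $(N_j)$ be given by Lemma~\ref{L:Growth} for
$C=O[u_1,\dots,u_{i-1}]$. Apply Lemma~\ref{L:Lelong} with $M_j=N_{2^j}$,
to obtain a series $f$ and a set $\Lambda_i$. Put $u_i=f(x,y_i)$. Then
$u_i\notin\Frac C$. So the elements $u_1,\dots,u_e$ satisfy condition~(a)
of Proposition~\ref{P:Crit}. Condition~(b) holds with $v_i=1$,
$q_{i,\gl}=y_i-\gl x$, and $\rho_{i,\gl}=f(x,\gl x)$. Finally,
$|\Lambda_i|=2^{\aleph_0}\geq\aleph_e$. Hence $\pd_R\hR>e$.
\end{proof}

\section{Algebraic power series}

We write $\bx=(x_1,\dots,x_n)$, $A_k=k\langle\bx\rangle$, and
$\hA_k=k[[\bx]]$. If $k_0$ is a subfield of $k$, then $\hA_k$ is
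faithfully flat over $\hA_{k_0}$, by the local criterion for flatness.
Furthermore, a $k_0$-linear map $k\to k_0$, applied to the coefficients,
defines a $k_0[[\bx]]$-linear map $k[[\bx]]\to k_0[[\bx]]$. We call such a
map a \emph{projection to $k_0$}.

\subsection{The lower bound}

Fix a power series $\theta(T)$ over the prime field of $k$ that is
transcendental over the rational functions with coefficients in the prime
field. There is one, by counting. Using a projection to the prime field,
we see that $\theta$ is transcendental over $k(T)$.

\begin{lemma}\label{L:Trans}
Let $L$ be a subfield of $k$, and let $\gl\in k$ be transcendental over
$L$. Then $\theta(\gl x)$ is transcendental over the subring of $k[[x]]$
generated by $k$ and $L[[x]]$.
\end{lemma}

\begin{proof}
Suppose that $\sum_jc_j\theta(\gl x)^j=0$, where the $c_j$ are finitely
many elements of that subring, not all zero. Apply a projection to
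$L(\gl)$ that does not annihilate all the $c_j$, and clear denominators.
We may then assume that $c_j\in L[[x]][\gl]$. After multiplication by a
power of $x$, we have $c_j=C_j(x,\gl x)$ with $C_j\in L[[x]][T]$.

The substitution $T\mapsto\gl x$ is one-to-one on $L[[x,T]]$, so
$\sum_jC_j\theta(T)^j=0$. Divide by the largest power of $x$ that divides
all the $C_j$, and put $x=0$. We obtain a non-trivial algebraic relation
for $\theta$ over $L[T]$, which is impossible.
\end{proof}

\begin{proposition}\label{P:NashLow}
Let $2\leq r\leq n$. If $|k|\geq\aleph_r$, then $\pd_{A_k}\hA_k\geq r$.
\end{proposition}

\begin{proof}
Write $A=A_k$ and $x=x_1$. Suppose that the conclusion fails, and apply
Section~\ref{S:Cubes} to $F=\hA/A$ with $e=r-1$. For $f\in\hA$, choose
$[f]\in P_0$ such that $\pi[f]=f+A$. For $\beta\in B_0$, choose
$f_\beta\in\hA$ such that $\pi(\beta)=f_\beta+A$.

Let $\Lambda_i=k$ for all $i\in[r]$. For parameters $\gl_i\in k$, put
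\[
t_1=\gl_1x,\qquad t_i=\gl_ix-x_i\quad(2\leq i\leq r).
\]
Thus $t_i$ depends only on $i$ and $\gl_i$. Attach $[\theta(t_i)]$ to the
tuple with domain $\{i\}$ and value $\gl_i$. For $i<j$, write
$\theta(t_i)-\theta(t_j)=(t_i-t_j)w$, with $w\in\hA$. To the tuple with
domain $\{i,j\}$ and values $\gl_i,\gl_j$, attach $[w]$ and an element of
$P_1$ whose boundary is
\begin{equation}\label{Eq:pair}
[\theta(t_i)]-[\theta(t_j)]-(t_i-t_j)[w].
\end{equation}
Perform Construction~\ref{C:Cube}.

For $\sigma$ with domain $[r]\sm\{i\}$, consider the subfield of $k$
generated by the values of $\sigma$ and the coefficients of the $f_\beta$
with $\beta\in a(\sigma)\cap B_0$. Let $\Phi_i(\sigma)$ be its algebraic
closure in $k$, which is countable. Let $(\gl_1,\dots,\gl_r)$ be given by
Lemma~\ref{L:Free}, and let $a^*$ be the core of its cube. Let $k_0$ be
the field generated by the coefficients of the $f_\beta$ with
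$\beta\in a^*\cap B_0$. Each $\gl_i$ is transcendental over the field
generated by $k_0$ and the other $\gl_j$. So the $\gl_i$ are algebraically
independent over $k_0$. In particular, $\gl_1$ is transcendental over
\[
L=k_0(\gl_2-\gl_1,\dots,\gl_r-\gl_1).
\]

Let $\fp$ be the ideal of $A$ generated by the $t_i-t_j$. By
\eqref{Eq:pair}, Proposition~\ref{P:Glue}(ii) applies to the classes of
the $[\theta(t_i)]$. Therefore,
\[
\theta(\gl_1x)\in A+\fp\hA+\sum_{\beta\in a^*\cap B_0}Af_\beta.
\]
Substitute $(\gl_i-\gl_1)x$ for $x_i$ when $2\leq i\leq r$, and $0$ for
$x_i$ when $i>r$. This annihilates $\fp$, maps $A$ into
$k\langle x\rangle$, and maps each of these $f_\beta$ into $L[[x]]$. Hence
$\theta(\gl_1x)$ is algebraic over the ring generated by $k$ and $L[[x]]$.
This contradicts Lemma~\ref{L:Trans}.
\end{proof}

\subsection{The upper bound}

The formal fibres of an excellent henselian local ring are geometrically
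integral, see \cite[\S18.9]{EGA}. The rings $A_k$ are excellent and
henselian. So, for every homomorphism from $A_k$ to a field $E$, the ring
$E\otimes_{A_k}\hA_k$ is a domain.

\begin{lemma}\label{L:Pure}
Let $k_0$ be a subfield of $k$. The natural map
$\varphi\colon A_k\otimes_{A_{k_0}}\hA_{k_0}\to\hA_k$ is one-to-one, and
its cokernel is a flat $A_k$-module.
\end{lemma}

\begin{proof}
It suffices to prove that $\varphi$ is one-to-one modulo each prime $\fp$
of $A_k$. Indeed, the case $\fp=0$ gives the first assertion. Since
$\hA_k$ is flat, the general case then gives
$\Tor_1(A_k/\fp,\operatorname{coker}\varphi)=0$ for all $\fp$, which
implies the second.

Let $\xi\in(A_k/\fp)\otimes_{A_{k_0}}\hA_{k_0}$ be in the kernel. Choose a
finite subset of $A_k$ that contains generators of $\fp$ and
representatives of the coefficients in an expression for~$\xi$. There is a
subfield $k_1$ of $k$, finitely generated over $k_0$, such that this
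finite set comes from a local ring $C$ that is essentially \'etale over
$k_1[\bx]_{(\bx)}$, with residue field $k_1$, through a local
$k_1[\bx]$-homomorphism $C\to A_k$.

Let $C'$ be the localization of $A_{k_0}\otimes_{k_0[\bx]}C$ at the
maximal ideal generated by $\bx$. This ring is essentially of finite type
over $A_{k_0}$, it maps to $A_k$, and its completion is $k_1[[\bx]]$. The
inverse image $\fp'$ of $\fp$ in $C'$ generates $\fp$. The element $\xi$
comes from an element $\xi'$ of the noetherian ring
\[
D=(C'/\fp')\otimes_{A_{k_0}}\hA_{k_0}.
\]
By flatness, $D$ embeds into $\Frac(C'/\fp')\otimes_{A_{k_0}}\hA_{k_0}$,
so $D$ is a domain. Its $\bx$-adic completion is the non-zero ring
$k_1[[\bx]]/\fp'k_1[[\bx]]$. By Krull's intersection theorem, $D$ embeds
into this ring, which in turn embeds into $\hA_k/\fp\hA_k$, by faithful
flatness. Hence $\xi'=0$, and so $\xi=0$.
\end{proof}

\begin{proposition}\label{P:NashUp}
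If $|k|=\aleph_m$ with $1\leq m<\omega$, then $\pd_{A_k}\hA_k\leq m$.
\end{proposition}

\begin{proof}
Write $k$ as the union of an increasing chain of subfields $k_\alpha$, for
$\alpha<\omega_m$, each with at most $\aleph_{m-1}$ elements. Write
$A=A_k$ and $A_\alpha=A_{k_\alpha}$. For $\alpha<\omega_m$, define
submodules
\[
G_\alpha=\sum_{\beta<\alpha}A\,\hA_\beta\subseteq\hA,\qquad
G'_\alpha=\sum_{\beta<\alpha}A_\alpha\hA_\beta\subseteq\hA_\alpha.
\]
The $G_\alpha$ form a continuous chain with $G_0=0$. Its union is $\hA$,
because a power series has only countably many coefficients.

By Lemma~\ref{L:Pure}, the $A_\alpha$-module $\hA_\alpha/G'_\alpha$ is a
direct limit of flat modules, hence flat. By \eqref{Eq:U}, it has
projective dimension at most $m$. By Lemma~\ref{L:Pure} again,
$G_{\alpha+1}\cong A\otimes_{A_\alpha}\hA_\alpha$, and therefore
\[
G_{\alpha+1}/G_\alpha\cong A\otimes_{A_\alpha}(\hA_\alpha/G'_\alpha).
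\]
So $\pd_A(G_{\alpha+1}/G_\alpha)\leq m$ for all $\alpha$. By Auslander's
lemma on continuous chains \cite{Ausl}, $\pd_A\hA\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Put $r=\min(n,\max(\nu(A),1))$. The inequality $\pd_A\hA\leq r$ follows
from \eqref{Eq:U} if $k$ is countable or $\nu(A)\geq n$, and from
Proposition~\ref{P:NashUp} otherwise. The converse inequality follows from
Proposition~\ref{P:NashLow} if $r\geq2$. If $r=1$, it follows from
Lemma~\ref{L:Easy}(i), because $\theta(x_1)\notin A$.
\end{proof}

From Theorems 2 and~3, we obtain the following.

\begin{corollary}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $2^{\aleph_0}=\aleph_1$.
\item[(ii)] $\CC[[x,y]]$ has projective dimension one over
$\CC\langle x,y\rangle$.
\item[(iii)] $\CC[[x,y,z]]$ has projective dimension two over
$\CC\{x,y,z\}$.
\end{enumerate}
\end{corollary}

\section{Splitting of the extensions of $\hR$ by $R$}\label{S:Ext}

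In this section, $k$ is an uncountable field, $n\geq2$, and $(R,\fm)$ is
the local ring of $k[\bx]$ at the origin. We put $x=x_1$, $y=x_2$,
$H=\Rh$, and $K=\Frac R$. By faithful flatness, $K\cap\hR=R$.

Call $s\in\fm H$ \emph{standard} if it is a root of a monic polynomial
$f\in R[T]$ such that $f'(0)$ is a unit. The elements $s_\ell$ of
\eqref{Eq:root} are standard, and $s_\ell$ has degree $\ell$ over $K$.

\begin{lemma}\label{L:Span}
If $s$ is standard, then so is $s+xs^j$, for all $j\geq0$. Every element
of $H$ is a $K$-linear combination of standard elements.
\end{lemma}

\begin{proof}
Let $f$ be as above. The characteristic polynomial of $T+xT^j$ in
$R[T]/(f)$ is congruent to $f$ modulo $\fm$, and $s+xs^j$ is a root of it.
This proves the first assertion, and shows that $K(s)$ is spanned by
standard elements. Finally, $H$ is the union of the images of the standard
\'etale neighbourhoods of $R$, see \cite[Chapters V and VIII]{Rayn}. So
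$H$ is contained in the union of the fields $K(s)$.
\end{proof}

The next lemma says that a series is rational in $s$ if it is rational on
the general member of a pencil.

\begin{lemma}\label{L:Pencil}
Let $s\in\fm\hR$ be not divisible by $y$, and let $v\in\hR$. If
$v\in R+(y-\gl s)\hR$ for all non-zero $\gl\in k$, then $v\in K(s)$.
\end{lemma}

\begin{proof}
Let $k_0$ be a countably infinite subfield of $k$ containing the
coefficients of $s$ and $v$. Choose $\gl\in k$ transcendental over $k_0$.
For $c\in k_0$, the series $y-(\gl+c)s$ has a non-zero linear term in $y$,
so it is a prime element of $k_0(\gl)[[\bx]]$. No two of these primes are
associated, for otherwise $y$ would divide $s$. Put $\eps=y-\gl s$, and
let $\chi$ be the quotient map of $k_0(\gl)[[\bx]]$ modulo $\eps$.

The map $\chi$ is one-to-one on $k_0[[\bx]]$. Indeed, suppose that $\eps$
divides $g\in k_0[[\bx]]$. By applying the automorphisms
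$\gl\mapsto\gl+c$, we see that $g$ has infinitely many prime divisors, so
$g=0$.

By assumption, $bv-a\in\eps\hR$ for some $a,b\in k[\bx]$ with
$b(0)\neq0$. Apply a projection to $k_0(\gl)$ that does not annihilate
$b(0)$, and clear denominators. We may then assume that
$a,b\in k_0[\gl,\bx]$, that $\chi(b)\neq0$, and that $\chi(bv-a)=0$.
Let $N$ bound the degrees of $a$ and $b$ in $\gl$, and put
\[
a'=s^Na(y/s,\bx),\qquad b'=s^Nb(y/s,\bx).
\]
These series belong to $k_0[\bx,s]$. Since $\chi(y)=\gl\chi(s)$ and
$\chi(s)\neq0$, we have $\chi(b')\neq0$ and $\chi(b'v-a')=0$. Hence
$v=a'/b'$.
\end{proof}

\begin{proposition}\label{P:Rigid}
Every $R$-linear map $\varphi\colon H\to\hR/R$ has the form
$h\mapsto ch+R$, for some $c\in\hR$.
\end{proposition}

\begin{proof}
By subtracting a map of that form, we may assume that $\varphi(1)=0$. For
each $h\in H$, choose a representative $u(h)\in\hR$ of $\varphi(h)$. We
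first show that
\begin{equation}\label{Eq:key}
u(sh)-s\,u(h)\in K(s),\qquad\text{for all }h\in H
\text{ and all standard }s.
\end{equation}
Replacing $s$ by $s+x$ does not affect this statement, so we may assume
that $y$ does not divide $s$. Let $f$ be a polynomial witnessing that $s$
is standard. Write $f(T)=(T-s)g(T)$ with $g\in H[T]$; then $g(0)$ is a
unit. For $\gl\neq0$, the element $q=f(y/\gl)$ of $R$ generates the same
ideal of $H$ as $y-\gl s$. Thus $yh-\gl sh\in qH$. Applying $\varphi$, we
obtain
\[
y\,u(h)-\gl\,u(sh)\in R+q\hR.
\]
Therefore, $u(sh)-s\,u(h)\in R+(y-\gl s)\hR$. Now \eqref{Eq:key} follows
from Lemma~\ref{L:Pencil}.

Taking $h=1$ gives $u(s)\in K(s)$ for every standard $s$. Let $s$ and $t$
be standard elements outside $K$, of coprime degrees over $K$. Two
applications of \eqref{Eq:key} to $u(st)$ give
\[
s\,u(t)-t\,u(s)\in K(s)+K(t).
\]
The fields $K(s)$ and $K(t)$ are linearly disjoint over $K$. So
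$s\otimes u(t)=u(s)\otimes t$ in $(K(s)/K)\otimes_K(K(t)/K)$. Hence there
is $c\in K$ such that $u(s)-cs$ and $u(t)-ct$ both belong to $K$. Any two
standard elements outside $K$ can be compared in this way with the same
$t=s_\ell$, for a large prime $\ell$. So $c$ does not depend on $s$. Since
$\varphi$ is $R$-linear and vanishes on $R$, it follows from
Lemma~\ref{L:Span} that
\begin{equation}\label{Eq:scalar}
u(h)-ch\in K,\qquad\text{for all }h\in H.
\end{equation}

Write $c=a/b$, with $a$ and $b$ coprime in the factorial ring $R$. By
\eqref{Eq:scalar}, $aH\subseteq R+b\hR$. Suppose that $b$ has a prime
factor $p$, and put $R'=R/pR$. This is a domain of positive dimension, in
which $a$ is non-zero. Inside the completion of $R'$, the henselization of
$R'$ is carried into $R'$ by multiplication by $a$. This contradicts
Lemma~\ref{L:Roots}. Hence $c\in R$. By \eqref{Eq:scalar},
$u(h)-ch\in K\cap\hR=R$ for all $h\in H$.
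\end{proof}

\begin{corollary}\label{C:Ext}
For every $H$-module $M$, we have $\Hom_R(M,R)=0$ and $\Ext^1_R(M,R)=0$.
\end{corollary}

\begin{proof}
First let $M=H$. An $R$-linear map $H\to R$ is $\fm$-adically continuous,
and $R$ is dense in $H$. So the map is multiplication by an element of
$R$. That element is zero, because $H\not\subseteq K$. Next, consider the
exact sequence
\[
\Hom_R(H,\hR)\to\Hom_R(H,\hR/R)\to\Ext^1_R(H,R)\to\Ext^1_R(H,\hR).
\]
The first map is onto, by Proposition~\ref{P:Rigid}. The last group is
zero, because $H$ is flat and $\hR$ is the Matlis dual of a module. Hence
$\Ext^1_R(H,R)=0$.

It follows that the corollary holds for free $H$-modules, and that
$\Hom_R(M,R)=0$ for all $H$-modules $M$. Now write $M$ as the quotient of
a free $H$-module by a submodule $M'$. Then $\Ext^1_R(M,R)$ is a quotient
of $\Hom_R(M',R)$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~4]
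If $k$ is uncountable, apply Corollary~\ref{C:Ext} to $M=\hR$. If $k$ is
countable, then $\pd_R\hR\leq1$ by \eqref{Eq:U}, and so
$\Ext^1_R(\hR,R)\neq0$ by \eqref{Eq:E}.
\end{proof}

\section{Open problems}

Let $R$ be the local ring of $k[x_1,\dots,x_n]$ at the origin, and put
$r=\min(n,\nu(R)+1)$. If $r\leq2$, then $\Ext^i_R(\hR,R)$ is non-zero for
$i=r$ and zero for all other $i\geq1$. This follows from \eqref{Eq:U},
\eqref{Eq:E}, and Theorem~4.

\begin{problem}\label{Pb:Ext}
Does the same conclusion hold when $r\geq3$?
\end{problem}

Our parameters are taken from a large subfield of $R$. This leaves the
following question untouched.

\begin{problem}
What is $\pd_R\hR$ for an uncountable excellent local ring $R$ with
countable residue field?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ausl}
M.~Auslander, \emph{On the dimension of modules and algebras.~III. Global
dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

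\bibitem{FS}
A.~J. Frankild and S.~Sather-Wagstaff, \emph{Detecting completeness from
Ext-vanishing}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2303--2312.

\bibitem{FSW}
A.~J. Frankild, S.~Sather-Wagstaff, and R.~Wiegand, \emph{Ascent of module
structures, vanishing of Ext, and extended modules}, Michigan Math. J.
\textbf{57} (2008), 321--337.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique.~IV,
quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32}
(1967).

\bibitem{Grus}
L.~Gruson, \emph{Dimension homologique des modules plats sur un anneau
commutatif noeth\'erien}, Symposia Mathematica, Vol.~XI, Academic Press,
London, 1973, 243--254.

\bibitem{GJ}
L.~Gruson and C.~U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux
foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. \textbf{867},
Springer, Berlin, 1981, 234--294.

\bibitem{Kapl}
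I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68}
(1958), 372--377.

\bibitem{Kura}
C.~Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math.
\textbf{38} (1951), 14--17.

\bibitem{Lelo}
P.~Lelong, \emph{On a problem of M.~A. Zorn}, Proc. Amer. Math. Soc.
\textbf{2} (1951), 11--19.

\bibitem{Osof}
B.~L. Osofsky, \emph{Homological dimension and the continuum hypothesis},
Trans. Amer. Math. Soc. \textbf{132} (1968), 217--230.

\bibitem{Rayn}
M.~Raynaud, \emph{Anneaux locaux hens\'eliens}, Lecture Notes in Math.
\textbf{169}, Springer, Berlin, 1970.

\bibitem{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{TW}
J.~T\r uma and F.~Wehrung, \emph{Simultaneous representations of
semilattices by lattices with permutable congruences}, Internat. J.
Algebra Comput. \textbf{11} (2001), 217--246.

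\bibitem{Wehr}
F.~Wehrung, \emph{Non-measurability properties of interpolation vector
spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\end{thebibliography}

\end{document}
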